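\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}
\let\epsilon\varepsilon
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\PoA}{PoA}
\DeclareMathOperator{\SPoA}{SPoA}
\DeclareMathOperator{\val}{w}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sharp asymptotics for online bounded space\\ hypercube packing and for the
price of anarchy\\ of the associated game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the first two terms in the asymptotic expansion of the optimal
asymptotic performance ratio~$\rho(d)$ of the \emph{online bounded space
$d$-hypercube bin packing problem}. Epstein and van Stee proved that
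$\rho(d)=O(d/\log d)$, and Kohayakawa, Miyazawa and Wakabayashi proved that
$\rho(d)\geq d/(10\log d)$ for large~$d$. We show that
\[
  \rho(d)=\frac{d}{\log d}+(2+o(1))\frac{d\log\log d}{\log^2d}.
\]
The main step is a probabilistic construction in which grids of hypercubes of
many different sizes are interlaced in one bin, with the gaps of the grids
aligned according to congruences modulo a rapidly growing sequence of primes.
We also prove that the pure price of anarchy of the selfish $d$-hypercube bin
packing game has the same expansion, and that its strong price of anarchy
is~$O(\sqrt d)$. The previous upper bound for both prices was~$2^d$.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Bin packing is one of the basic models in the theory of online
algorithms~\cite{CoffmanGJ97}, and much of its study asks how many extra bins
must be paid for a lack of information, of memory or of coordination. We
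consider this question for hypercubes of large dimension, in two settings: the
\emph{online bounded space $d$-hypercube bin packing problem} and the
\emph{selfish $d$-hypercube bin packing game}. For each of them we give the
definitions, recall what is known, and then state our results.

An instance of the \emph{$d$-hypercube bin packing problem} is a list~$L$ of
\emph{items}. Each item~$h$ is an open $d$-dimensional hypercube of side
$0<s(h)\leq1$. The items have to be placed, axis-parallel and pairwise
disjoint, in copies of~$[0,1]^d$ called \emph{bins}. The least number of bins
that suffices is denoted by~$\opt(L)$. An \emph{online} algorithm places each
item irrevocably before it sees the next one. It has \emph{bounded space} if
the number of bins it keeps open at any time is bounded independently of~$L$;
a bin that has been closed receives no further items. Writing~$\cA(L)$ for the
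number of bins that an algorithm~$\cA$ uses on~$L$, we put
\[
  \rho(d)=\inf_{\cA}\;\limsup_{n\to\infty}\;\sup_{L:\,\opt(L)=n}\frac{\cA(L)}{n},
\]
where~$\cA$ ranges over the online bounded space algorithms in dimension~$d$.

Lee and Lee~\cite{LeeL85} proved that $\rho(1)=\Pi_\infty\approx1.691$. If the
items are arbitrary boxes, the corresponding ratio in dimension~$d$
is~$\Pi_\infty^d$ (see~\cite{CsirikV93,EpsteinS05}). For hypercubes, Epstein
and van Stee~\cite{EpsteinS05} found an optimal algorithm and showed that its
ratio lies between $\Omega(\log d)$ and $O(d/\log d)$; they treated small
dimensions in~\cite{EpsteinS07}. The order of magnitude was settled by
Kohayakawa, Miyazawa and Wakabayashi~\cite{KMW17,KMW21}, who proved that
$\rho(d)\geq d/(10\log d)$ for large~$d$. Their packing lemma in fact gives the
constant~$1/5$, and they remark in~\cite{KMW17}, in the context of the game
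below, that their method reaches $1/4-o(1)$. We know of no later improvement.

Our main result shows that the correct constant is~$1$, and also gives the next
term. Logarithms are natural, and $\log^*d$ is the number of times~$\log$ must
be applied to~$d$ to obtain a value that is at most~$1$. Let
$\psi(d)=\log^*d\cdot\log(\log^*d)$.

\begin{theorem}
\label{thm:online}
There are absolute constants~$C$ and~$d_0$ such that, for all $d\geq d_0$,
\begin{equation}
\label{eq:main}
  \frac{d}{\log d-2\log\log d}-C\,\frac{d\,\psi(d)}{\log^2d}
  \;\leq\;\rho(d)\;\leq\;\frac{d}{\log d-2\log\log d}.
\end{equation}
In particular, $\rho(d)=d/\log d+(2+o(1))\,d\log\log d/\log^2d$.
\end{theorem}

The upper bound comes from a careful evaluation of the weight and volume
argument of~\cite{EpsteinS05}. The substance of the theorem is the lower bound,
which says that volume is almost the only obstruction. We build on the method
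of~\cite{KMW17}. There, the hypercubes of each size sit on a grid that has one
gap in every coordinate, the gaps are chosen at random, and a hypercube is kept
if it passes through a gap of every coarser grid. These passages all occur at a
wall of the bin, and this costs a constant factor. The new ingredient is that
two grids whose orders are congruent modulo~$q$, and coprime to~$q$, allow such
a passage at $q+1$ different places. We use each modulus to separate the residue
classes of an exponentially larger one, and iterate.

We turn to the game. In the \emph{selfish $d$-hypercube bin packing game}, each
item is a player and chooses a bin. The items that choose the same bin must
admit a packing into it, and they share a unit cost in proportion to their
volumes. Thus the total cost is the number of bins used. A configuration is a
\emph{(pure) Nash equilibrium} if no item can lower its cost by changing bins.
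It is a \emph{strong Nash equilibrium} if no nonempty set of items can change
bins so that all of its members pay less. As in~\cite{FernandesFMW17,KMW17}, a
configuration records only the assignment of items to bins, so a bin may be
rearranged to admit a newcomer, and empty bins are always available. The
\emph{(asymptotic) price of anarchy}~\cite{KoutsoupiasP99} is
\[
  \PoA(d)=\limsup_{n\to\infty}\;\sup_{L:\,\opt(L)=n}\;\max_{p}\frac{|p|}{n},
\]
where~$p$ ranges over the Nash equilibria for~$L$ and $|p|$ is the number of bins
used by~$p$. Restricting~$p$ to strong Nash equilibria gives the \emph{strong
price of anarchy} $\SPoA(d)$.

The game was introduced for $d=1$ by Bil\`o~\cite{Bilo06}. Nearly tight bounds
for that case are given in~\cite{EpsteinK11}, and the case $d=2$ is studied
in~\cite{FernandesFMW17}. For large~$d$, it is shown in~\cite{KMW17} that
\[
  \frac{d}{5\log d}\leq\PoA(d)\leq2^d
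  \qquad\text{and}\qquad
  \log d\leq\SPoA(d)\leq2^d.
\]
That paper mentions that the last bound can be lowered by an exponential factor,
and leaves open the problem of closing these gaps. We close the first and make
the second polynomial.

\begin{theorem}
\label{thm:PoA}
For all large enough~$d$, both inequalities in~\eqref{eq:main} hold with
$\PoA(d)$ in place of~$\rho(d)$.
\end{theorem}

\begin{theorem}
\label{thm:SPoA}
For all large enough~$d$, we have $\SPoA(d)\leq2\sqrt d+2$.
\end{theorem}

Hence coalitions change the order of magnitude of the price of anarchy, a
phenomenon that Epstein and Kleiman~\cite{EpsteinK15} established for vector
packing. Theorem~\ref{thm:SPoA} is proved in Appendix~\ref{app:SPoA}.

\section{Notation, weights and central lemmas}
\label{sec:lemmas}

From now on $d$ is larger than a suitable absolute constant. We write
$[n]=\{1,\dots,n\}$ and fix
\[
  \lambda=\log d-2\log\log d,\quad S=\frac d\lambda,\quad D=\frac d{\lambda^2},
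  \quad\epsilon=d^{-3},\quad J=\lceil d^{5/4}\rceil.
\]
For $2\leq k\leq d$, let~$Q_k$ be the open hypercube of side $(1+\epsilon)/k$.
The following classification of items is essentially the one
in~\cite{EpsteinS05}.

\begin{definition}[Depth, class and weight]
The \emph{depth} of an item~$h$ is the least integer $f\geq0$ with
$2^fs(h)>1/(2J)$. Its \emph{class} is $j=\lfloor1/(2^fs(h))\rfloor$, and its
\emph{weight} is $\val(h)=(2^fj)^{-d}$.
\end{definition}

Weights and volumes of sets of items, and of packings, are defined by summation.
We have $1\leq j<2J$ and $2^{-f}/(j+1)<s(h)\leq2^{-f}/j$. Therefore an item~$h$
of class~$j$ satisfies
\begin{equation}
\label{eq:vol}
  \ee^{-d/j}\val(h)\leq\vol(h)\leq\val(h).
\end{equation}
Items of class $j<J$ have depth~$0$. Items of class~$1$ have weight~$1$, and all
others have weight at most~$2^{-d}$. Also, $Q_k$ has class $k-1$ and weight
$(k-1)^{-d}$, in agreement with the weights in~\cite{KMW17}.

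In a bin, any item of side greater than $1/(j+1)$ contains one of the~$j^d$
points of $\{1/(j+1),\dots,j/(j+1)\}^d$. This gives the following well-known
fact.

\begin{fact}
\label{fact:one}
If $j<J$, then the items of class~$j$ in a bin have total weight at most~$1$.
\end{fact}

\subsubsection{Two lemmas on the weight of a bin.}
The first lemma below is the heart of the paper. The second shows that it is
almost best possible.

\begin{lemma}[Packing lemma]
\label{lem:heavy}
There is a packing~$\cU$ into one bin, made of copies of the~$Q_k$ with
$2\leq k\leq S$, such that $\val(\cU)\geq S-O(D\psi(d))$.
\end{lemma}

\begin{lemma}
\label{lem:max}
Every packing~$\cU$ into one bin has $\val(\cU)\leq S-d/(2\lambda^3)$.
\end{lemma}

\subsubsection{Two lemmas on sets of small weight.}
For the upper bounds we need to know that sets of small weight can be packed.
Lemma~\ref{lem:class} deals with a single class and is a form of the subdivision
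procedure of~\cite{EpsteinS05}. Lemma~\ref{lem:light} deals with arbitrary sets,
and is the key to the upper bound on~$\PoA(d)$.

\begin{lemma}
\label{lem:class}
Given $n$ disjoint hypercubes of side~$1/j$, any sequence of items of class~$j$
with total weight at most~$nj^{-d}$ can be packed into them online.
\end{lemma}

\begin{lemma}
\label{lem:light}
There is a function~$\val'$ on items, with $\val\leq\val'\leq d\val$, such that
\begin{enumerate}
\item[\rm(i)] every finite set~$R$ of items with $\val'(R)\leq1-d^{-1/5}$ can be
packed into one bin;
\item[\rm(ii)] every packing~$\cU$ into one bin has
$\val'(\cU)\leq S-d/(3\lambda^3)$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:heavy} is proved in Sections~\ref{sec:heavy}
and~\ref{sec:languages}, and the other three lemmas in
Appendix~\ref{app:lemmas}.

\section{Proofs of Theorems~\ref{thm:online} and~\ref{thm:PoA}}
\label{sec:theorems}

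Let~$\cU$ be the packing given by Lemma~\ref{lem:heavy}. Since
$D=O(d/\log^2d)$, it is enough to show that $\rho(d)$ and $\PoA(d)$ both lie
between $\val(\cU)$ and~$S$.

\subsubsection{Proof of Theorem~\ref{thm:online}.}
The lower bound follows by the standard argument
of~\cite{LeeL85,EpsteinS05,KMW17}. Let~$\cA$ keep at most~$M$ bins open, and
let~$L$ list the items of~$N$ copies of~$\cU$, sorted by size. By
Fact~\ref{fact:one}, the number of bins in which~$\cA$ puts copies of~$Q_k$ is at
least the total weight of these copies. At most~$M$ of those bins were opened
before the first such copy arrived. Summing over~$k$, we get
$\cA(L)\geq N\val(\cU)-Md$. Since $\opt(L)\leq N$, and $\opt(L)\to\infty$ as
$N\to\infty$, it follows that $\rho(d)\geq\val(\cU)$.

For the upper bound, keep one open bin for each class~$j$, regard it as~$j^d$
hypercubes of side~$1/j$, and fill it using Lemma~\ref{lem:class}. When an item
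would raise the weight of its bin above~$1$, close the bin and start a new one.
Fewer than~$2J$ bins are open at any time, and each closed bin has weight at
least $1-2^{-d}$. By Lemma~\ref{lem:max}, the number of bins used on a list~$L$
is at most
\[
  \frac{\val(L)}{1-2^{-d}}+2J
  \leq\frac{S-d/(2\lambda^3)}{1-2^{-d}}\,\opt(L)+2J\leq S\,\opt(L)+2J.
\]
Hence $\rho(d)\leq S$.\qed

\subsubsection{Proof of Theorem~\ref{thm:PoA}.}
We use Lemma~4 of~\cite{KMW17}: \emph{if a packing into one bin consists
of~$\nu_k$ hypercubes of side $(1+\epsilon)/k$ for each $2\leq k\leq k_{\max}$,
where $0<\epsilon\leq1/(k_{\max}-1)$, then
$\PoA(d)\geq\sum_k\nu_k(k-1)^{-d}$}. It gives $\PoA(d)\geq\val(\cU)$.

Now let~$p$ be a Nash equilibrium for a list~$L$. Call a used bin~$B$
\emph{light} if $\val'(B)\leq1-2d^{-1/5}$. We claim that
\begin{equation}
\label{eq:onelight}
  \text{a Nash equilibrium has at most one light bin.}
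\end{equation}
Suppose that $B\neq B'$ are light, with $\vol(B)\leq\vol(B')$, and take $h\in B$.
The class of~$h$ is not~$1$, so $\val'(h)\leq d2^{-d}\leq d^{-1/5}$. By
Lemma~\ref{lem:light}(i), the set $B'\cup\{h\}$ fits in a bin. Its volume
exceeds $\vol(B)$, so~$h$ gains by moving to~$B'$. This contradiction
proves~\eqref{eq:onelight}. Lemma~\ref{lem:light}(ii) now yields
\[
  |p|\leq1+\frac{\val'(L)}{1-2d^{-1/5}}
  \leq1+\frac{S-d/(3\lambda^3)}{1-2d^{-1/5}}\,\opt(L)\leq1+S\,\opt(L).
\]
Hence $\PoA(d)\leq S$.\qed

\section{Proof of Lemma~\ref{lem:heavy}}
\label{sec:heavy}

Following~\cite{KMW17}, we encode the positions of the copies of~$Q_k$ by words
in~$[k]^d$. We adapt the gapped and separated languages of that paper so that a
gap may lie anywhere in~$[0,1]$.

\subsection{Anchors and separated families of languages}

Think of the letter $a\in[k]$ as the \emph{cell} $[(a-1)/k,\,a/k]$. For
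$x\in[0,1]$, let
\[
  c_k(x)=\max\{1,\lceil kx\rceil\}.
\]
The cell of the letter~$c_k(x)$ contains~$x$.

\begin{definition}[Gapped languages]
For $k\geq2$ and a \emph{gap vector} $\xi\in[0,1]^d$, let
\[
  \Lambda_k(\xi)=\{v\in[k]^d\colon v_i\neq c_k(\xi_i)\text{ for all }i\in[d]\}.
\]
\end{definition}

Note that $|\Lambda_k(\xi)|=(k-1)^d$. For an integer $q\geq1$, let
$X_q=\{0,1/q,2/q,\dots,1\}$. If $q<k$, then no cell of length~$1/k$ contains two
points of~$X_q$, so
\begin{equation}
\label{eq:injective}
  c_k\text{ is injective on }X_q\text{ whenever }q<k.
\end{equation}

\begin{definition}[Anchors]
Let $2\leq\ell<k$. A point~$x$ is an \emph{anchor} for $(\ell,k)$ if $x\in X_q$
for some $1\leq q<\ell$ such that $\gcd(q,\ell)=1$ and $k\equiv\ell\pmod q$.
\end{definition}

Taking $q=1$, we see that $0$ and~$1$ are anchors for every pair. At an anchor,
the cell of length~$1/k$ is nested in the cell of length~$1/\ell$. For example,
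$1/3$ is an anchor for $(4,7)$, and $[2/7,3/7]\subset[1/4,2/4]$.

\begin{definition}[Separated families]
Let $T$ be a set of integers in $[2,S]$, with a gap vector~$\xi^k$ for each
$k\in T$. For $\ell<k$ in~$T$, a word $v\in\Lambda_k(\xi^k)$ \emph{avoids}~$\ell$
if there is $i\in[d]$ such that
\[
  \xi^\ell_i\text{ is an anchor for }(\ell,k)
  \qquad\text{and}\qquad v_i=c_k(\xi^\ell_i).
\]
A family of languages $L_k\subset\Lambda_k(\xi^k)$ $(k\in T)$ is
\emph{separated} if every word of~$L_k$ avoids every $\ell\in T$ with $\ell<k$.
\end{definition}

The next lemma is proved in Section~\ref{sec:languages}.

\begin{lemma}[Almost $S$ almost full languages]
\label{lem:languages}
There are a set~$T$ of integers in $[2,S]$, gap vectors $(\xi^k)_{k\in T}$ and a
separated family $(L_k)_{k\in T}$ such that
\[
  \sum_{k\in T}\frac{|L_k|}{(k-1)^d}\geq S-O(D\psi(d)).
\]
\end{lemma}

\subsubsection{The packing~$\cU$.}
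For $2\leq k\leq S$ and distinct letters $g,a\in[k]$, define the open interval
\[
  I_{k,g}(a)=
  \begin{cases}
    \bigl((a-1)\frac{1+\epsilon}k,\ a\frac{1+\epsilon}k\bigr)&\text{if }a<g,\\[1ex]
    \bigl((a-1)\frac{1+\epsilon}k-\epsilon,\ a\frac{1+\epsilon}k-\epsilon\bigr)
      &\text{if }a>g.
  \end{cases}
\]
Thus the intervals before the gap letter~$g$ are pushed against~$0$, and those
after it are pushed against~$1$.

\begin{fact}
\label{fact:gap}
Let $2\leq k\leq S$ and $g\in[k]$.
\begin{enumerate}
\item[\rm(i)] The intervals $I_{k,g}(a)$ $(a\neq g)$ are pairwise disjoint and
lie in~$[0,1]$.
\item[\rm(ii)] Let $x$ be an anchor for $(\ell,k)$ with $c_k(x)\neq g$. Then
$I_{k,g}(c_k(x))$ is disjoint from $I_{\ell,c_\ell(x)}(a)$ for every
$a\in[\ell]\setminus\{c_\ell(x)\}$.
\end{enumerate}
\end{fact}

\begin{proof}
The intervals with $a<g$ are laid end to end starting from~$0$, and those with
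$a>g$ are laid end to end finishing at~$1$. Their total length is
$(k-1)(1+\epsilon)/k\leq1$, which gives~(i).

For~(ii), let~$q$ be as in the definition of an anchor. Put $\theta=0$ if $x=0$
and $\theta=1$ if $x=1$. Otherwise let~$\theta$ be the fractional part
of~$\ell x$. In this last case $1/q\leq\theta\leq1-1/q$, because
$\gcd(q,\ell)=1$, and $\theta$ is also the fractional part of~$kx$, because $q$
divides $k-\ell$. In all cases, for $n\in\{\ell,k\}$, the cell of~$c_n(x)$ is
\[
  [\,x-\theta/n,\ x+(1-\theta)/n\,].
\]
The endpoints of each of our intervals are within~$\epsilon$ of those of the
corresponding cell. Suppose $a<c_\ell(x)$. Then $x\neq0$, so $\theta\geq1/q$. The
interval $I_{\ell,c_\ell(x)}(a)$ lies to the left of $x-\theta/\ell+\epsilon$,
while $I_{k,g}(c_k(x))$ lies to the right of $x-\theta/k-\epsilon$. They are
disjoint, since
\[
  \theta\Bigl(\frac1\ell-\frac1k\Bigr)\geq\frac1{q\ell k}\geq S^{-3}>2\epsilon.
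\]
If $a>c_\ell(x)$, then $x\neq1$, so $1-\theta\geq1/q$, and the same argument
applies at the right endpoints of the cells.\qed
\end{proof}

We can now deduce Lemma~\ref{lem:heavy}. Take the family given by
Lemma~\ref{lem:languages}, and let~$\cU$ consist of the hypercubes
\[
  Q_k(v)=\prod_{i=1}^dI_{k,\,c_k(\xi^k_i)}(v_i)\qquad(k\in T,\ v\in L_k).
\]
By Fact~\ref{fact:gap}(i), for fixed~$k$ these are pairwise disjoint copies
of~$Q_k$ inside~$[0,1]^d$. Let $\ell<k$, $u\in L_\ell$ and $v\in L_k$, and let~$i$
be a coordinate witnessing that~$v$ avoids~$\ell$. By Fact~\ref{fact:gap}(ii)
with $x=\xi^\ell_i$, the projections of $Q_\ell(u)$ and $Q_k(v)$ on
coordinate~$i$ are disjoint. So~$\cU$ is a packing, and its weight is
$\sum_{k\in T}|L_k|(k-1)^{-d}\geq S-O(D\psi(d))$.\qed

\section{Proof of Lemma~\ref{lem:languages}}
\label{sec:languages}

We first explain the plan informally. If all points of~$X_q$ are anchors, then
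about $(1+1/q)\,k\log m$ coordinates with random gaps suffice to separate~$m$
groups of integers of size about~$k$. We split the integers successively by their
residues modulo primes $p_1<\dots<p_t$, and perform each splitting with the
anchors provided by the previous prime. Separating about~$D$ integers then takes
little more than $k\log D\approx k\lambda$ coordinates, and these are available
when~$k$ is slightly below~$S$. Integers further below~$S$ are more numerous, but
they have coordinates to spare. We therefore begin by sorting the integers
according to their distance from~$S$.

\begin{fact}
\label{fact:primes}
There are primes $p_1,\dots,p_t$, with $1\leq t=O(\log^*d)$, such that $p_1<20$,
$\log d\leq p_t\leq2\log d$, and $2p_j\leq p_{j+1}\leq\ee^{p_j}$ for
$1\leq j<t$.
\end{fact}

\begin{proof}
Let $y_0=d$. While $y_i\geq20$, use Bertrand's postulate to choose a prime
$y_{i+1}\in[\log y_i,2\log y_i]$, and note that $y_{i+1}\leq y_i/2$. Since
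$2\log(2\log y)\leq\log y$ for $y\geq\ee^5$, the process stops at some $y_t<20$
with $t=O(\log^*d)$. Take $p_j=y_{t+1-j}$.\qed
\end{proof}

Fix such primes and put
\[
  P=p_1\cdots p_t,\qquad H=t+2,\qquad\sigma_0=100H\log H.
\]
Then $\sigma_0=O(\psi(d))$ and $2\leq P\leq(2\log d)^t\leq D$.

\subsubsection{Scales and the set~$T$.}
A \emph{scale} is a number $\sigma=2^u\sigma_0<\lambda$, where $u\geq0$ is an
integer. For a scale~$\sigma$, let
\[
  S_\sigma=S-\sigma D\qquad\text{and}\qquad\eta_\sigma=\frac\sigma{10H}.
\]
Since $S=\lambda D$, each integer $k\in[\sqrt d,\,S-\sigma_0D]$ has a unique
scale $\sigma=\sigma(k)$ with
\[
  S-2\sigma D<k\leq S_\sigma.
\]
Let~$T$ be the set of those integers $k\in[\sqrt d,\,S-\sigma_0D]$ that are not
divisible by any~$p_j$ with $p_j>\sigma(k)/20$. An integer excluded on account
of~$p_j$ is a multiple of~$p_j$ in $(S-40p_jD,\,S]$, and there are at most
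$40D+1$ of these. Therefore
\begin{equation}
\label{eq:T}
  |T|\geq S-\sigma_0D-\sqrt d-1-t(40D+1)\geq S-2\sigma_0D.
\end{equation}

\subsubsection{Groups.}
For $0\leq j\leq t$, partition~$T$ into \emph{$j$-groups}: two integers are in
the same $j$-group if they have the same scale and are congruent modulo each of
$p_1,\dots,p_j$. The \emph{$(t+1)$-groups} are the singletons. For $k\in T$ of
scale~$\sigma$ and $0\leq j\leq t$, define
\[
  m_j=\begin{cases}p_{j+1}&\text{if }j<t,\\ 2\sigma D/P&\text{if }j=t,\end{cases}
  \qquad
  q_j=\begin{cases}p_j&\text{if }j\geq1\text{ and }p_j\nmid k,\\
      1&\text{otherwise,}\end{cases}
\]
and
\begin{equation}
\label{eq:nj}
  n_j=\bigl\lceil(1+1/q_j)\,S_\sigma\,(\log m_j+\eta_\sigma)\bigr\rceil.
\end{equation}
These three numbers depend only on the $j$-group of~$k$. This group has the
following two properties.
\begin{enumerate}
\item[(G1)] It is the union of at most~$m_j$ $(j+1)$-groups.
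\item[(G2)] Every point of~$X_{q_j}$ is an anchor for every pair of its members.
\end{enumerate}
Property~(G1) is clear for $j<t$. For $j=t$, the members of the group are
congruent modulo~$P$ and lie in an interval of length $\sigma D\geq P$, so there
are at most $\sigma D/P+1\leq m_t$ of them. Property~(G2) holds because the
members are congruent modulo~$q_j$, coprime to~$q_j$, and at least
$\sqrt d>2\log d\geq q_j$.

\subsubsection{Blocks of coordinates.}
Starting from~$1$, lay out consecutive intervals of integers
$A_{\sigma_0},A_{2\sigma_0},A_{4\sigma_0},\dots$, one for each scale, with
$|A_\sigma|=\lceil S\eta_\sigma\rceil$. For $k\in T$ of scale~$\sigma$, let
$B_0(k),\dots,B_t(k)$ be consecutive intervals of integers of lengths
$n_0,\dots,n_t$, starting immediately after~$A_\sigma$. They may overlap the
blocks~$A_{\sigma'}$ with $\sigma'>\sigma$, which play no role for~$k$. Note that
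$B_j(k)$ depends only on the $j$-group of~$k$.

\begin{fact}
\label{fact:budget}
If $k\in T$ has scale~$\sigma$, then the blocks $A_{\sigma'}$
$(\sigma'\leq\sigma)$ and $B_j(k)$ $(0\leq j\leq t)$ are all contained in~$[d]$.
\end{fact}

\begin{proof}
First, $\sum_{\sigma'\leq\sigma}|A_{\sigma'}|\leq4S\eta_\sigma\leq\sigma S/5$.
Next, as $\log D=\lambda+o(1)$,
\[
  \sum_{j=0}^t\log m_j=\log(2\sigma D)\leq\lambda+1+\log\sigma.
\]
By Fact~\ref{fact:primes} and $m_t\leq d$, we have $\log m_0\leq3$ and
$\log m_j\leq p_j$ for $1\leq j\leq t$. Since $k\in T$, each~$p_j$ that
divides~$k$ is at most~$\sigma/20$. As $p_{j+1}\geq2p_j$, these primes have sum
at most~$\sigma/10$. Hence
\[
  \sum_{j=0}^t\frac{\log m_j}{q_j}\leq3+t+\frac\sigma{10}.
\]
Also, $\sum_j(1+1/q_j)\eta_\sigma\leq2H\eta_\sigma=\sigma/5$, and the roundings
in~\eqref{eq:nj} add at most $t+1\leq S$ in total. Thus
\[
  \sum_{j=0}^tn_j\leq S_\sigma\lambda+S\Bigl(5+t+\log\sigma+\frac{3\sigma}{10}\Bigr).
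\]
From $\sigma\geq100H\geq300$ we get $5+t+\log\sigma\leq\sigma/10$. Finally,
$S_\sigma\lambda=d-\sigma S$. So the total length of the blocks is at most
$\sigma S/5+(d-\sigma S)+2\sigma S/5\leq d$.\qed
\end{proof}

\subsubsection{Random gap vectors.}
Let $0\leq j\leq t$ and let~$G$ be a $(j+1)$-group. The members of~$G$ have the
same block~$B_j$ and the same number~$q_j$. For each $i\in B_j$, choose a point
$z(j,G,i)\in X_{q_j}$ uniformly at random, independently for all triples
$(j,G,i)$. For $k\in T$ and $i\in[d]$, set
\[
  \xi^k_i=
  \begin{cases}
    1&\text{if }i\in A_{\sigma'}\text{ for some scale }\sigma'<\sigma(k),\\
    z(j,G,i)&\text{if }i\in B_j(k),\text{ where $G$ is the $(j+1)$-group of }k,\\
    0&\text{otherwise.}
  \end{cases}
\]
Let~$L_k$ be the set of all words in $\Lambda_k(\xi^k)$ that avoid every
$\ell\in T$ with $\ell<k$. The family $(L_k)_{k\in T}$ is separated by definition,
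and it remains to estimate its size.

\begin{fact}
\label{fact:expect}
If $k\in T$ has scale~$\sigma$, then
$\EE|L_k|\geq(1-H\ee^{-\eta_\sigma})(k-1)^d$.
\end{fact}

\begin{proof}
Condition on all the $z(j,G,i)$ with $k\in G$; this determines~$\xi^k$. Choose
$v\in\Lambda_k(\xi^k)$ uniformly at random, independently of the remaining
choices. The letters of~$v$ are then independent. We have to show that
$\PP(v\notin L_k)\leq H\ee^{-\eta_\sigma}$. We consider two kinds of bad events.

Let~$E$ be the event that $v_i\neq k$ for all $i\in A_\sigma$. For
$i\in A_\sigma$ we have $\xi^k_i=0$, so~$v_i$ is uniform in $\{2,\dots,k\}$.
Therefore
\[
  \PP(E)\leq\exp\bigl(-|A_\sigma|/(k-1)\bigr)\leq\ee^{-\eta_\sigma}.
\]

Now let $0\leq j\leq t$, and let~$G$ be a $(j+1)$-group that is contained in the
$j$-group of~$k$ but does not contain~$k$. Let $E(j,G)$ be the event that
\[
  v_i\neq c_k(z(j,G,i))\quad\text{for all }i\in B_j(k).
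\]
Fix $i\in B_j(k)$. With probability $q_j/(q_j+1)$, the point $z(j,G,i)$ differs
from $\xi^k_i\in X_{q_j}$. In that case, by~\eqref{eq:injective}, the letter
$c_k(z(j,G,i))$ is one of the $k-1$ equally likely values of~$v_i$. Using the
independence of the coordinates, $k\leq S_\sigma$ and~\eqref{eq:nj}, we obtain
\[
  \PP(E(j,G))=\Bigl(1-\frac{q_j}{(q_j+1)(k-1)}\Bigr)^{n_j}
  \leq\exp\Bigl(-\frac{n_j}{(1+1/q_j)S_\sigma}\Bigr)
  \leq\frac{\ee^{-\eta_\sigma}}{m_j}.
\]
By~(G1), the probability that some bad event occurs is at most
$(t+2)\ee^{-\eta_\sigma}=H\ee^{-\eta_\sigma}$.

Suppose that no bad event occurs, and let $\ell\in T$ with $\ell<k$. Then
$\sigma(\ell)\geq\sigma$. We check that~$v$ avoids~$\ell$.

If $\sigma(\ell)>\sigma$, take $i\in A_\sigma$ with $v_i=k$. Then $\xi^\ell_i=1$,
which is an anchor for $(\ell,k)$, and $v_i=c_k(1)$.

If $\sigma(\ell)=\sigma$, let $j\leq t$ be the largest index for which~$\ell$
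and~$k$ are in the same $j$-group, and let~$G$ be the $(j+1)$-group of~$\ell$.
Since $E(j,G)$ fails, there is $i\in B_j(k)=B_j(\ell)$ with
$v_i=c_k(z(j,G,i))=c_k(\xi^\ell_i)$. By~(G2), the point $\xi^\ell_i\in X_{q_j}$ is
an anchor for $(\ell,k)$.

In both cases~$v$ avoids~$\ell$. Hence $v\in L_k$.\qed
\end{proof}

At most $2\sigma D$ members of~$T$ have scale $\sigma=2^u\sigma_0$, and for this
scale $\ee^{-\eta_\sigma}=H^{-10\cdot2^u}$. By Fact~\ref{fact:expect}
and~\eqref{eq:T},
\[
  \EE\sum_{k\in T}\frac{|L_k|}{(k-1)^d}
  \geq|T|-2\sigma_0D\sum_{u\geq0}2^uH^{1-10\cdot2^u}
  \geq S-3\sigma_0D.
\]
Some choice of the gap vectors attains at least this value. Since
$\sigma_0=O(\psi(d))$, Lemma~\ref{lem:languages} follows.\qed

\appendix

\section*{Appendix. Remaining proofs}

\section{Proofs of Lemmas~\ref{lem:max}, \ref{lem:class} and~\ref{lem:light}}
\label{app:lemmas}

\subsubsection{Proof of Lemma~\ref{lem:max}.}
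Let $\mu=\lambda+1/\lambda$, $n=\lceil d/\mu\rceil<J$ and $a_j=\ee^{-d/j}$. The
function $x\mapsto\ee^{-d/x}$ is increasing. Substituting $x=d/(\mu+y)$ and
applying Jensen's inequality, we get
\[
  \sum_{j=1}^na_j\geq\int_0^{d/\mu}\ee^{-d/x}\,\mathrm dx
  =d\ee^{-\mu}\int_0^\infty\frac{\ee^{-y}\,\mathrm dy}{(\mu+y)^2}
  \geq\frac{d\ee^{-\mu}}{(\mu+1)^2}
  =\ee^{-1/\lambda}\Bigl(\frac{\log d}{\mu+1}\Bigr)^2.
\]
As $\mu+1\leq\log d-1$ and $\lambda\geq(\log d)/2$, the last expression is at
least $\ee^{-1/\lambda}\ee^{2/\log d}\geq1$.

Let~$x_j$ be the total weight of the items of class~$j$ in~$\cU$. Then
$\sum_ja_jx_j\leq1$ by~\eqref{eq:vol}, and $x_j\leq1$ for $j\leq n$ by
Fact~\ref{fact:one}. Consequently,
\[
  a_n\sum_{j>n}x_j\leq1-\sum_{j\leq n}a_jx_j
  \leq\sum_{j\leq n}a_j(1-x_j)\leq a_n\sum_{j\leq n}(1-x_j).
\]
This gives $\val(\cU)\leq n\leq S-d/(\lambda^3+\lambda)+1\leq S-d/(2\lambda^3)$.\qed

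\subsubsection{Proof of Lemma~\ref{lem:class}.}
A \emph{slot of depth~$f$} is a hypercube of side $2^{-f}/j$. We maintain a finite
set of disjoint free slots, starting with the~$n$ given slots of depth~$0$. When
an item of depth~$f$ arrives, take a free slot whose depth is as large as possible
subject to being at most~$f$. While the slot in hand has depth less than~$f$, cut
it into~$2^d$ equal slots, keep one and declare the others free. Then put the item
in the slot in hand, whose volume equals the weight of the item.

Free slots are created only at depths at which there were none. So there are never
more than $2^d-1$ free slots of any given positive depth. If no free slot of depth
at most~$f$ exists, then the free volume is strictly less than
\[
  \sum_{g>f}(2^d-1)(2^gj)^{-d}=(2^fj)^{-d},
\]
which is the weight of the new item. But the free volume is~$nj^{-d}$ minus the
weight already packed. Hence the procedure can fail only if the total weight
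exceeds~$nj^{-d}$.\qed

\subsubsection{Proof of Lemma~\ref{lem:light}.}
Let $r=\lceil(3/2)\log_2d\rceil$. Put $\beta_1=1$ and
\[
  \beta_j=\Bigl(\frac j{2\lfloor j/2\rfloor}\Bigr)^r\qquad(j\geq2),
\]
and let $\val'(h)=\beta_j\val(h)$ for~$h$ of class~$j$. Since
$(3/2)\log_2(3/2)<0.88$, we have $1\leq\beta_j\leq(3/2)^r=O(d^{0.88})$. In
particular, $\val\leq\val'\leq d\val$.

(i) Let~$x_j$ be the total weight of the items of class~$j$ in~$R$. As
$\val'(R)<1$, we have $x_1=0$. Halve the bin in each of its first~$r$ coordinates,
obtaining~$2^r$ boxes. For $j\geq2$, one box contains
$\lfloor j/2\rfloor^rj^{d-r}$ disjoint hypercubes of side~$1/j$, of total volume
$2^{-r}/\beta_j$. By Lemma~\ref{lem:class}, the items of class~$j$ fit in
$\lceil2^r\beta_jx_j\rceil$ boxes. The number of boxes needed for all classes is
at most
\[
  2^r\val'(R)+2J\leq2^r-d^{13/10}+2J\leq2^r.
\]

(ii) Now let~$x_j$ be the total weight of the items of class~$j$ in~$\cU$, so that
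$\val'(\cU)-\val(\cU)=\sum_j(\beta_j-1)x_j$. By Fact~\ref{fact:one}, the terms
with $j\leq d^{1/10}$ contribute $O(d^{0.98})$. For $j>d^{1/10}$ we have
\[
  \beta_j\leq\Bigl(1+\frac1{j-1}\Bigr)^r=1+O(d^{-1/10}\log d).
\]
Since $\sum_jx_j\leq S$ by Lemma~\ref{lem:max}, these terms contribute
$O(d^{0.9})$. Using Lemma~\ref{lem:max} once more, we conclude that
$\val'(\cU)\leq S-d/(2\lambda^3)+O(d^{0.98})\leq S-d/(3\lambda^3)$.\qed

\section{Proof of Theorem~\ref{thm:SPoA}}
\label{app:SPoA}

Strong equilibria are closely related to greedy packings~\cite{EpsteinK11}, and
part~(a) below is the classical charging argument for greedy set
cover~\cite{Chvatal79}. We use it only for the bins that are not too empty, and
bound the cost of the others with weights.

Fix a strong Nash equilibrium~$p$ for a list~$L$. Let $V(h)$ be the occupied
volume of the bin of~$h$ in~$p$, so that~$h$ pays $\vol(h)/V(h)\leq1$. No set of
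items gains by moving to an empty bin. Hence, if a nonempty set $R\subset L$ fits
in one bin, then
\begin{equation}
\label{eq:coalition}
  V(h)\geq\vol(R)\quad\text{for some }h\in R.
\end{equation}
Let $\tau=\ee^{-\sqrt d}/2$ and fix $\delta>0$. Below, \emph{bounded} means
bounded in terms of~$d$ and~$\delta$ only. Every item is of at least one of the
following three kinds.

\smallskip
(a) \emph{Items with $V(h)\geq\tau$.} Let $h_1,\dots,h_n$ be the items of this
kind in one bin of an optimal packing, with $V(h_1)\leq\dots\leq V(h_n)$. Put
$y_i=\vol(\{h_1,\dots,h_i\})$ and $y_0=0$. By~\eqref{eq:coalition}, we have
$V(h_i)\geq\max\{y_i,\tau\}$. So these items pay at most
\[
  \sum_{i=1}^n\frac{y_i-y_{i-1}}{\max\{y_i,\tau\}}
  \leq\int_0^1\frac{\mathrm dy}{\max\{y,\tau\}}
  =1+\log\frac1\tau\leq\sqrt d+2.
\]
In total, the items of this kind pay at most $(\sqrt d+2)\opt(L)$.

\smallskip
(b) \emph{Items of class $j<\sqrt d$.} Fix such a~$j$. The items of class~$j$ have
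volumes in $((j+1)^{-d},j^{-d}]$. Split them into a bounded number of sets, within
each of which the volumes differ by a factor of at most $1+\delta$. Suppose that
one of these sets contains~$j^d$ items that each pay more than $(1+\delta)j^{-d}$.
These items form a set~$R$ that fits in a bin, and every $h\in R$ has
$V(h)<j^d\vol(h)/(1+\delta)\leq\vol(R)$, contrary to~\eqref{eq:coalition}. Thus
all but a bounded number of items of class~$j$ pay at most $1+\delta$ times their
weight. By Fact~\ref{fact:one}, the items of this kind pay at most
$(1+\delta)\sqrt d\,\opt(L)$ plus a bounded amount.

\smallskip
(c) \emph{Items of class $j\geq\sqrt d$ with $V(h)<\tau$.} For each~$j$, these
items have total weight at most~$1$. Otherwise, as each weighs at most~$1/2$, some
set~$R$ of them has weight in $[1/2,1]$. This set fits in a bin by
Lemma~\ref{lem:class}, and $\vol(R)\geq\ee^{-d/j}/2\geq\tau$ by~\eqref{eq:vol},
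contrary to~\eqref{eq:coalition}. So the items of this kind have total volume at
most~$2J$. By~\eqref{eq:onelight}, all used bins~$B$ except at most one have
$\val'(B)\geq1/2$, and hence $\vol(B)\geq\ee^{-d}/(2d)$ by~\eqref{eq:vol}.
Therefore the items of this kind pay at most $1+4dJ\ee^d$, a bounded amount.

\smallskip
Adding the three estimates, we see that $|p|$ is at most
$\bigl((2+\delta)\sqrt d+2\bigr)\opt(L)$ plus a bounded amount. Letting
$\opt(L)\to\infty$ and then $\delta\to0$ gives $\SPoA(d)\leq2\sqrt d+2$.\qed

\end{document}
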